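\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the Euler limit with heat convection]
{A short proof of the incompressible Euler limit with heat convection for the Boltzmann equation with diffuse boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

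\begin{abstract}
Cao, Jang and Kim obtained the incompressible Euler equations with heat convection as a limit of the Boltzmann equation with diffuse reflection in a half space, for analytic fluid data. We give a much shorter proof, under weaker hypotheses. A reflection and a Fourier transform turn the basic energy inequality into a gradient bound at scales above the mean free path. This makes the linearized remainder small in $L^3$, and the nonlinear problem is then solved by contraction, with no estimate on the time derivative of the remainder. For the fluid, Ukai's formula yields the viscous flow, the inviscid flow and the convergence from one fixed point argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas with small Mach number and much smaller Knudsen number should move like an ideal incompressible fluid. A wall makes this hard to prove, since the gas adheres to it and the ideal fluid slips. We take the Mach and Strouhal numbers equal to $\e$ and the Knudsen number equal to $\e\kappa$, so that $1/\kappa$ is the Reynolds number. On $\Omega=\T^2\times\R_+\ni x=(x_h,x_3)$, with $\T=\R/2\pi\mathbb Z$, the Boltzmann equation reads
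\begin{equation}\label{B}
\e\p_tF+v\cdot\nabla_xF=\frac1{\e\kappa}Q(F,F).
\end{equation}
Here $Q$ is the symmetric bilinear hard sphere operator,
\[
Q(F,F)(v)=\iint_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\sigma|\,\{F(v')F(v_*')-F(v)F(v_*)\}\dd\sigma\dd v_*,
\]
with $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Diffuse reflection means that
\begin{equation}\label{diffuse}
F(t,x,v)=\sqrt{2\pi}\,\mu(v)\int_{v_3'<0}F(t,x,v')|v_3'|\dd v'\qquad\text{for }x_3=0,\ v_3>0.
\end{equation}
The expected limit as $\e,\kappa\to0$ is
\begin{equation}\label{Euler}
\begin{gathered}
\p_tu_E+u_E\cdot\nabla u_E+\nabla p_E=0,\qquad \p_t\theta_E+u_E\cdot\nabla\theta_E=0,\\
\nabla\cdot u_E=0,\qquad u_{E,3}|_{\p\Omega}=0.
\end{gathered}
\end{equation}

For renormalized solutions, the relative entropy method gives the Euler limit when the wall is specular or asymptotically so \cite{SR,BGP}. Purely diffuse reflection was first treated by Jang and Kim \cite{JK}, for analytic data and $\theta_E=0$. Cao, Jang and Kim \cite{CJK} added heat convection, and theirs is the theorem that we reprove. Later work has addressed the Prandtl layer \cite{KN} and Maxwell reflection \cite{JWWZ}. We know of no other proof of the theorem of \cite{CJK}.

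The kinetic part of that proof follows \cite{EGKM,JK}. It couples seven estimates in a continuity argument: energy, $L^2_tL^p_x$ averaging and $L^\infty_x$ estimates for both the remainder and its time derivative, and an $L^6$ estimate obtained from elliptic test functions. The fluid part extends the vorticity method of \cite{NN,W} (see also \cite{KWZ}) to two time derivatives and to the heat flux, in analytic boundary layer norms.

From \cite{JK,CJK} we keep the idea of passing, for $\e$ exponentially small in $1/\kappa$, through the Navier--Stokes--Fourier system for $V=(u,\theta)$:
\begin{equation}\label{NSF}
\begin{gathered}
\p_tu+u\cdot\nabla u-\kappa\eta_v\Delta u+\nabla p=0,\qquad
\p_t\theta+u\cdot\nabla\theta-\kappa\eta_c\Delta\theta=0,\\
\nabla\cdot u=0,\qquad V|_{\p\Omega}=0 .
\end{gathered}
\end{equation}
The constants $\eta_v,\eta_c>0$ are defined in \eqref{eta}, and $p\to0$ as $x_3\to\infty$. If $F=\mu+\e\sqrt\mu f$, then \eqref{B} and \eqref{diffuse} become
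\begin{equation}\label{f}
\p_tf+\frac1\e v\cdot\nabla_xf+\frac1{\e^2\kappa}Lf=\frac1{\e\kappa}\Gamma(f,f),\qquad f|_{\gamma_-}=P_\gamma f,
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$, $Lf=-2\Gamma(\sqrt\mu,f)$, and
\[
P_\gamma f=\sqrt{2\pi\mu}\int_{v_3<0}f\sqrt\mu\,|v_3|\dd v .
\]
The sets $\gamma_\pm=\{x_3=0,\ \mp v_3>0\}$ carry the measure $|v_3|\dd v\dd x_h$, and $P_\gamma$ is an orthogonal projection in $L^2(\gamma_+)$. We compare $f$ with
\begin{equation}\label{f1}
f_1=f_1[V]:=\Big(u\cdot v+\theta\,\frac{|v|^2-5}2\Big)\sqrt\mu .
\end{equation}

Fix $0<\varrho<\frac14$ and $w=e^{\varrho|v|^2}$. For functions of $v$, let $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ be the product and norm of $L^2(\R^3)$, and put $|g|_\infty=\sup w|g|$. We write $\|g\|_2$ for the $L^2$ norm in space and velocity, and $\|g\|_\infty$ for the supremum of $w|g|$ over all variables of $g$.

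We use the following classical facts; see \cite{Gl,GPS} and \cite[Lemmas 3 and 5]{Guo}. We have $L=\nu-K$, where $\nu(v)\simeq1+|v|$ and $K$ is a compact symmetric operator on $L^2(\R^3)$ with kernel $\mathbf k$. The null space of $L$ is spanned by $(1,v,|v|^2)\sqrt\mu$. If $\PP$ is the orthogonal projection onto it and $|g|_\nu=|\nu^{1/2}g|_2$, then
\begin{gather}
\langle Lg,g\rangle\ge\sigma_0|\IP g|_\nu^2\quad(\sigma_0>0),\qquad \PP\Gamma=0,\label{gap}\\
|\nu^{-1/2}\Gamma(g,g')|_2\lesssim|g|_\nu|g'|_\nu,\qquad
|\nu^{-1}\Gamma(g,g')|_\infty\lesssim|g|_\infty|g'|_\infty,\label{Gamma}\\
|\mathbf k(v,\cdot)|_2\lesssim1,\qquad
\int|\mathbf k(v,v')|\Big(1+\frac{w(v)}{w(v')}\Big)\dd v'\lesssim\frac1{1+|v|}.\label{kernel}
\end{gather}
Using the first bound in \eqref{kernel} for bounded $v$ and the second for large $v$, we get
\begin{equation}\label{K}
|Kg|_\infty\le\eta|g|_\infty+C_\eta|g|_2\qquad\text{for every }\eta>0 .
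\end{equation}
Beyond these facts we use only the textbook theory of strong solutions of the Stokes and Navier--Stokes equations at fixed viscosity. In particular, no inviscid limit theorem is quoted.

\begin{theorem}[Informal statement]
Let $V_{in}$ be analytic and vanish on $\p\Omega$. Let $f|_{t=0}$ be within about $\e^{1/2}$ of $f_1[V_{in}]$ in $L^2$, and let $\|f|_{t=0}\|_\infty$ be at most about $\e^{-1/2}$. If $\e\le e^{-\mathfrak C_0/\kappa}$ with $\mathfrak C_0$ large, then \eqref{B}--\eqref{diffuse} has a unique solution on an interval $[0,T]$ independent of $\e$ and $\kappa$. It satisfies
\[
\sup_{t\le T}\|f-f_1[V]\|_2\le\e^{1/4},\qquad
\sup_{t\le T}\|f-f_1[(u_E,\theta_E)]\|_2\to0\quad\text{as }\kappa\to0 .
\]
\end{theorem}

The precise version is Theorem \ref{main} in Section \ref{sec:main}. Corollary \ref{cor} recovers the formulation of \cite{CJK}.

Let us describe the proof. In Section \ref{sec:B} we measure lengths in mean free paths. In these units the remainder has size about one in $L^2$, so the $L^2$--$L^\infty$ method of \cite{Vi,Guo} just fails to make it small. The missing gain comes from Proposition \ref{prop:L2}. We reflect the solution specularly across the wall. Since $P_\gamma f$ is even in $v_3$, the resulting jump is controlled by the boundary dissipation. Dividing by the transport symbol, as in the proof of averaging lemmas \cite{GLPS}, we bound the gradient of the low frequencies in $L^2_{t,x}$. A bound of this type for the tangential frequencies was proved by Chen, Chen and Duan \cite{CCD} with test functions. Ours includes the normal frequency, and therefore gives $L^2_tL^6_x$ by Sobolev's inequality.

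The same bound shows that solutions of the linearized equation spread out, so the linearized remainder is bounded by a small power of $\e$ in $L^\infty$. It is then small in $L^3$, which is enough for a contraction, as in Kato's theory \cite{Ka}. The pairing of $L^3$ with $L^6$ also appears in \cite{EGKM}. There the $L^6$ bound has to be uniform in time, and this is what brings in the time derivative.

In Section \ref{sec:F} we work with the velocity instead of the vorticity. Ukai's formula \cite{Uk} shows that the Stokes semigroup preserves bounded holomorphic functions, uniformly in the viscosity. The use of this formula in analytic spaces goes back to Sammartino and Caflisch \cite{SC}, and our complex domains and time-dependent norms are adapted from \cite{Ca,SC,NN}. No boundary layer has to be described. Indeed, the kinetic argument needs only $\|V\|_{L^\infty}$ to be bounded uniformly in $\kappa$. All other norms may be as large as $e^{C/\kappa}$, so energy estimates suffice for them.

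\section{Boltzmann estimate}\label{sec:B}

Fix $M,T>0$. In this section $0<\kappa\le1$, and $V$ is a solution of \eqref{NSF} on $[0,2T]$ with
\begin{equation}\label{fluid}
\|V\|_{L^\infty}\le M,\qquad
\|\p_tV\|_{L^2}+t^{k+j/2}\big(\|\p_t^kV\|_{H^{j+2}}+\|\p_t^kp\|_{H^{j+1}}\big)\le e^{M/\kappa}
\end{equation}
for $0<t\le2T$, $k\in\{0,1\}$ and $0\le j\le2-k$. The initial datum $f_{in}$ satisfies
\begin{equation}\label{data}
\|f_{in}-f_1[V(0)]\|_2\le e^{M/\kappa}\e^{1/2},\qquad \|f_{in}\|_\infty\le e^{M/\kappa}\e^{-1/2}.
\end{equation}
We assume $\e\le e^{-\mathfrak C_0/\kappa}$ with $\mathfrak C_0$ large. All other constants depend only on $M,T,\varrho$. The letter $\Lambda$ denotes $(e^{1/\kappa}\log\frac1\e)^C$, where $C$ may change from line to line. Each such $\Lambda$ is smaller than any prescribed negative power of $\e$ once $\mathfrak C_0$ is large enough.

\subsection{Hilbert expansion}

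The functions $A=(v\otimes v-\frac13|v|^2I)\sqrt\mu$ and $B=\frac12(|v|^2-5)v\sqrt\mu$ are orthogonal to $\ker L$. Let $\hat A=L^{-1}A$ and $\hat B=L^{-1}B$, taken in $(\ker L)^\perp$. By $O(3)$ invariance (see \cite{BGL}), $\langle A,\hat B\rangle=\langle B,\hat A\rangle=0$ and
\begin{equation}\label{eta}
\langle A_{ij},\hat A_{kl}\rangle=\eta_v\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\langle B_i,\hat B_j\rangle=\tfrac52\eta_c\delta_{ij}.
\end{equation}
These identities define the usual transport coefficients.\footnote{In \cite{CJK} the last constant is printed as $5\eta_c$. The computation below shows that $\frac52\eta_c$ is the normalization for which the expansion closes.}

Both $\hat A$ and $\hat B$ have Gaussian decay. Indeed, $\nu\hat A=A+K\hat A$ is bounded by \eqref{kernel}. The bound \eqref{K} holds with the weight $\min(w,n)$, uniformly in $n$. Absorbing and letting $n\to\infty$ gives $|\nu\hat A|_\infty<\infty$, and likewise for $\hat B$.

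We set $q(t,x_h)=\kappa\eta_c\p_3\theta|_{x_3=0}$ and
\begin{equation}\label{f2}
\begin{split}
f_2&=\frac{f_1^2}{2\sqrt\mu}-\kappa(\hat A:\nabla u+\hat B\cdot\nabla\theta)
+\Big(p-\frac{|u|^2}2-\frac{5\theta^2}4+W\cdot v\Big)\sqrt\mu,\\
W&=\kappa\eta_c\nabla\theta-u\theta-qe^{-\e x_3}e_3 .
\end{split}
\end{equation}
The last term of $W$ removes the mass flux through the wall. Our approximate solution is
\[
f_a(t)=(f_1+\e f_2)(t+\e),\qquad 0\le t\le T .
\]
Because of the time shift, no compatibility conditions will be needed.

We pass to the kinetic variables
\[
\delta=\e\kappa,\qquad y=x/\delta\in\Omega_\delta:=\delta^{-1}\Omega,\qquad
\tau=t/(\e\delta)\in[0,\tau_*],\qquad \tau_*=T/(\e^2\kappa).
\]
In these variables put $a=\e f_a$ and $h=\e(f-f_a)$. For a triple $(g_0,S,r)$ of initial, interior and boundary data on $\Omega_\delta$, define
\begin{align*}
\mathfrak D_2&=\|g_0\|_2+\|\PP S\|_{L^1_\tau L^2}+\|\nu^{-1/2}S\|_{L^2_\tau L^2}+\|r\|_{L^2_\tau L^2(\gamma_-)},\\
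\mathfrak D_\infty&=\|g_0\|_\infty+\|\nu^{-1}S\|_\infty+\|r\|_\infty .
\end{align*}
We call the triple \emph{admissible} if both are finite and $\int_{v_3>0}r\sqrt\mu\,v_3\dd v=0$.

\begin{proposition}\label{prop:H}
Problem \eqref{f} with $f|_{t=0}=f_{in}$ is equivalent to
\begin{equation}\label{h}
(\p_\tau+v\cdot\nabla_y+L)h=2\Gamma(a,h)+\Gamma(h,h)+S,\qquad h|_{\gamma_-}=P_\gamma h+r,\qquad h(0)=h_0,
\end{equation}
where $(h_0,S,r)$ is admissible and
\begin{equation}\label{sizes}
\|a\|_\infty\lesssim\e,\qquad \mathfrak D_2\le\Lambda,\qquad
\mathfrak D_\infty+\sup_\tau\big(\|\nu^{-1/2}S\|_2+\|r\|_{L^2(\gamma_-)}\big)\le\Lambda\e^{1/2}.
\end{equation}
In the original variables, $\|f_a(t)-f_1(t)\|_2\le\Lambda\e^{1/2}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Cancellations.}
Since $\nabla\cdot u=0$, we have $v\cdot\nabla f_1=A:\nabla u+B\cdot\nabla\theta$. For small $s$, the function $\mu\exp(sf_1/\sqrt\mu)$ is a Maxwellian, so $Q$ vanishes on it. The coefficient of $s^2$ in this identity gives $\Gamma(f_1,f_1)=L(f_1^2/2\sqrt\mu)$. Hence $Lf_2=\Gamma(f_1,f_1)-\kappa v\cdot\nabla f_1$, and $f_1+\e f_2$ solves the equation in \eqref{f} up to the error
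\[
\mathcal R=\p_tf_1+v\cdot\nabla f_2+\e\p_tf_2-\kappa^{-1}\Gamma(2f_1+\e f_2,f_2).
\]
The moments of $f_1$ against $(1,v,\frac{|v|^2-5}2)\sqrt\mu$ are $(-\theta,u,\frac52\theta)$. We have $\int|v|^{2n}\mu\dd v=3,15,105$ for $n=1,2,3$. Together with \eqref{eta}, this gives the corresponding fluxes of $f_2$:
\begin{gather*}
\langle v\sqrt\mu,f_2\rangle=W,\qquad
\langle v\otimes v\sqrt\mu,f_2\rangle=u\otimes u+pI-\kappa\eta_v(\nabla u+\nabla u^{\mathsf T}),\\
\langle B,f_2\rangle=\tfrac52(u\theta-\kappa\eta_c\nabla\theta).
\end{gather*}
By \eqref{NSF}, the moments of $\p_tf_1+v\cdot\nabla f_2$ are therefore
\begin{equation}\label{moments}
(\e qe^{-\e x_3},\,0,\,0).
\end{equation}
Now \eqref{h} holds with $S=-\e^3\kappa\,\mathcal R(t+\e)$, $r=P_\gamma a-a$ and $h_0=\e(f_{in}-f_a(0))$. On the wall $f_1=0$ and $W_3=0$, so
\[
\int_{v_3>0}r\sqrt\mu\,v_3\dd v=-\langle v_3\sqrt\mu,a\rangle=0 .
\]

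\textbf{Step 2: Sizes.}
The function $f_2$ is a finite combination of fixed profiles $\chi(v)$ with $|\nu\chi|_\infty<\infty$. Its coefficients are the entries of $Z=(V\otimes V,\kappa\nabla V,p,qe^{-\e x_3})$. We use \eqref{fluid}, the trace theorem, $H^2\subset L^\infty$ and $\|e^{-\e x_3}\|_{L^2(\R_+)}\le\e^{-1/2}$ to get
\begin{gather*}
\|Z\|_{L^2}+t^{1/2}\|\nabla Z\|_{L^2}+t\|\p_tZ\|_{L^2}\le\Lambda\e^{-1/2},\qquad \|Z\|_{L^2(\p\Omega)}\le\Lambda,\\
t^{1/2}\|Z\|_{L^\infty}+t\|\nabla Z\|_{L^\infty}+t^{3/2}\|\p_tZ\|_{L^\infty}\le\Lambda .
\end{gather*}
For $\e\le t\le2T$ it follows that $\|\e f_2(t)\|_2+\|\e f_2(t)\|_\infty\le\Lambda\e^{1/2}\le1$. Since $\|f_1(t+\e)-f_1(t)\|_2\le\Lambda\e$, this proves the claims about $a$ and $f_a-f_1$. For the same $t$, \eqref{Gamma} and \eqref{moments} give
\[
\|\PP\mathcal R(t)\|_2\le\Lambda\e^{1/2}t^{-1},\qquad
\|\nu^{-1/2}\mathcal R(t)\|_2\le\Lambda(\e t)^{-1/2},\qquad
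\|\nu^{-1}\mathcal R(t)\|_\infty\le\Lambda\e^{-1}.
\]
Still in the original variables, and using \eqref{data},
\[
\|h_0\|_2\le\Lambda\e^{3/2},\qquad\|h_0\|_\infty\le\Lambda\e^{1/2},\qquad
\|r(t)\|_{L^2(\gamma_-)}\le\Lambda\e^2,\qquad\|r\|_\infty\le\Lambda\e^{3/2}.
\]
Up to powers of $\kappa$, the change of variables multiplies the norms of $L^2(\Omega)$, $L^2(\p\Omega)$, $L^2_t$ and $L^1_t$ by $\e^{-3/2}$, $\e^{-1}$, $\e^{-1}$ and $\e^{-2}$ respectively. As $\int_\e^{2T}t^{-1}\dd t\le\Lambda$, we obtain \eqref{sizes}.
\end{proof}

\subsection{$L^2$-energy estimate and integrability gain}

For admissible data we consider
\begin{equation}\label{lin}
(\p_\tau+v\cdot\nabla_y+L)g=S\ \text{ in }\Omega_\delta,\qquad g|_{\gamma_-}=P_\gamma g+r,\qquad g(0)=g_0 .
\end{equation}
Solutions are understood along characteristics. Let $\tau_b=y_3/v_3$ if $v_3>0$ and $\tau_b=\infty$ otherwise. With $H=Kg+S$, we require
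\begin{equation}\label{mild}
\begin{split}
g&=\mathbf 1_{\tau\le\tau_b}e^{-\nu\tau}g_0(y-\tau v,v)
+\mathbf 1_{\tau>\tau_b}e^{-\nu\tau_b}(P_\gamma g+r)(\tau-\tau_b,y-\tau_bv,v)+\mathcal TH,\\
\mathcal TH&:=\int_0^{\min(\tau,\tau_b)}e^{-\nu s}H(\tau-s,y-sv,v)\dd s .
\end{split}
\end{equation}
We use Borel representatives for which this holds everywhere.

For given $H$, formula \eqref{mild} is explicit, because $P_\gamma g$ involves only $v_3<0$, where $\tau_b=\infty$. It gives
\begin{equation}\label{transport}
\|g\|_\infty\lesssim\|g_0\|_\infty+\|r\|_\infty+\|\mathcal TH\|_\infty,\qquad
\|\mathcal TH\|_\infty\le\min\big(\tau\|H\|_\infty,\|\nu^{-1}H\|_\infty\big)
\end{equation}
on $[0,\tau]$. Integrating $g^2$ along characteristics, first for $v_3<0$ and then for $v_3>0$, gives square integrable traces and the usual energy identity. That identity bounds $\|g\|_{L^\infty_\tau L^2}+\|\nu^{1/2}g\|_{L^2_\tau L^2}$ by the data and $\|\nu^{-1/2}H\|_{L^2_\tau L^2}$. Hence Picard iteration, on short intervals of fixed length, solves \eqref{lin} uniquely in both norms. By \eqref{Gamma}, the same is true if $2\Gamma(a,g)$ is added to $S$, since $\|a\|_\infty$ is small.

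Write $\bar y=(y_h,-y_3)$ and $\bar v=(v_h,-v_3)$. Let $\tilde g$ be the extension of $g$ to $\delta^{-1}\T^2\times\R$ with $\tilde g(\bar y,\bar v)=\tilde g(y,v)$. This extension commutes with $\PP$. Let $m(D)$ be the Fourier multiplier in $y$ with symbol $m(\xi)=\min(|\xi|,1)$, and set
\[
\mathcal E(g)=\|g\|_{L^\infty_\tau L^2}+\|\nu^{1/2}\IP g\|_{L^2_\tau L^2}+\|m(D)\tilde g\|_{L^2_\tau L^2}.
\]

\begin{proposition}\label{prop:L2}
On any interval $[0,\tau_1]$, the solution of \eqref{lin} satisfies $\mathcal E(g)\lesssim\mathfrak D_2$, with a constant independent of $\tau_1$ and $\delta$. If $S=0$ and $r=0$, then $\|g(\tau)\|_2$ is nonincreasing.
\end{proposition}

\begin{proof}
By admissibility, $r$ is orthogonal to $P_\gamma g$ in $L^2(\gamma_-)$. So the energy identity and \eqref{gap} give
\[
\frac{\mathrm d}{\mathrm d\tau}\|g\|_2^2+2\sigma_0\|\nu^{1/2}\IP g\|_2^2+\|(1-P_\gamma)g\|_{L^2(\gamma_+)}^2
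\le\|r\|_{L^2(\gamma_-)}^2+2\int\langle S,g\rangle\dd y .
\]
This proves the last assertion. Writing $\langle S,g\rangle=\langle\PP S,g\rangle+\langle S,\IP g\rangle$, we also get
\begin{equation}\label{energy}
\|g\|_{L^\infty_\tau L^2}+\|\nu^{1/2}\IP g\|_{L^2_\tau L^2}+\|(1-P_\gamma)g\|_{L^2_\tau L^2(\gamma_+)}\lesssim\mathfrak D_2 .
\end{equation}

It remains to bound $m(D)\PP\tilde g$. Put $G=S-L\IP g$, and extend $\tilde g$ and $\tilde G$ by zero outside $[0,\tau_1]$. With $\boldsymbol\delta$ the Dirac mass, we have in the sense of distributions
\begin{equation}\label{whole}
(\p_\tau+v\cdot\nabla_y)\tilde g=\tilde G+\boldsymbol\delta(\tau)\tilde g_0-\boldsymbol\delta(\tau-\tau_1)\tilde g_1+\boldsymbol\delta(y_3)J,
\end{equation}
where $g_1=g(\tau_1)$ and $J(v)=v_3\,(g(v)-g(\bar v))|_{y_3=0}$. Both $J$ and $P_\gamma g$ are even in $v_3$. For $v_3>0$ the boundary condition therefore gives
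\[
J(v)=v_3\big(r(v)-(1-P_\gamma)g(\bar v)\big).
\]
By \eqref{energy}, the restrictions of $G,g_0,g_1,J$ to $|v|\le1$ are all $O(\mathfrak D_2)$ in $L^2$ of their variables.

Let $|\cdot|_*$ be the norm of $L^2(|v|\le1)$. A product of two nonzero polynomials cannot vanish on a ball. By homogeneity and compactness,
\[
(|\omega|+|\xi|)\,|\phi|_2\lesssim|(\omega+v\cdot\xi)\phi|_*\qquad\text{for }(\omega,\xi)\in\R^4,\ \phi\in\ker L .
\]
Take the Fourier transform of \eqref{whole} in $(\tau,y)$, denoting the transforms of the extended functions by hats. The last inequality with $\phi=\PP\hat g(\omega,\xi)$ yields
\[
|\PP\hat g|_2\lesssim|\IP\hat g|_2+\frac{|\hat G(\omega,\xi)|_*+|\hat g_0(\xi)|_*+|\hat g_1(\xi)|_*+|\hat J(\omega,\xi_h)|_*}{|\omega|+|\xi|}.
\]
Multiply by $m(\xi)\le1$ and take $L^2$ norms. Since
\[
\frac{m(\xi)}{|\omega|+|\xi|}\le1,\qquad
\int_\R\frac{m(\xi)^2\dd\omega}{(|\omega|+|\xi|)^2}\le2,\qquad
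\int_\R\frac{m(\xi)^2\dd\xi_3}{(|\omega|+|\xi|)^2}\le4,
\]
Plancherel's theorem finishes the proof.
\end{proof}

We solve \eqref{h} on $[0,\tau_*]$ in the Banach space with norm $\|g\|_X=\mathcal E(g)+\|g\|_\infty$.

\begin{lemma}\label{lem:bil}
We have
\[
\|\nu^{-1/2}\Gamma(h,g)\|_{L^2_\tau L^2}+\|\nu^{-1}\Gamma(h,g)\|_\infty\lesssim\|h\|_\infty^{1/3}\|h\|_X^{2/3}\|g\|_X .
\]
\end{lemma}

\begin{proof}
The bound on the second term is contained in \eqref{Gamma}. For the first, let $g^\flat$ be the restriction of $\mathbf 1_{|D|\le1}\PP\tilde g$ to $\Omega_\delta$. Then $\|\nu^{1/2}(g-g^\flat)\|_{L^2_\tau L^2}\lesssim\mathcal E(g)$. By scaling, Sobolev's inequality on $\delta^{-1}\T^2\times\R$ reads $\|\phi\|_{L^6}\lesssim\|\nabla\phi\|_{L^2}+\delta\|\phi\|_{L^2}$. Since $\delta^2\tau_*\le T$, it gives
\[
\big\||g^\flat|_\nu\big\|_{L^2_\tau L^6_y}\lesssim\mathcal E(g).
\]
By H\"older's inequality, $|h|_\nu^3\le|h|_2^2\,|\nu^{3/2}h|_2\lesssim|h|_2^2\,|h|_\infty$. Thus
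\[
\big\||h|_\nu\big\|_{L^\infty_\tau L^3_y}+\big\||h|_\nu\big\|_{L^\infty_{\tau,y}}\lesssim\|h\|_\infty^{1/3}\|h\|_X^{2/3}.
\]
Now apply \eqref{Gamma} to $\Gamma(h,g^\flat)$ and to $\Gamma(h,g-g^\flat)$.
\end{proof}

\subsection{$L^\infty$-estimate}

Let $[g]$ be the supremum of $\|g\|_{L^2(U\times\R^3)}$ over all unit cubes $U\subset\Omega_\delta$ with sides parallel to the axes. The next estimate is the double Duhamel argument of \cite{Vi,Guo}. It is short here because a characteristic meets the wall at most once.

\begin{proposition}\label{prop:Linf}
The solution of \eqref{lin} satisfies $\|g\|_\infty\lesssim\mathfrak D_\infty+\sup_\tau[g(\tau)]$.
\end{proposition}

\begin{proof}
Put $n(\tau,y)=|g(\tau,y,\cdot)|_2$, extended by zero to $\tau<0$ and to $y_3<0$. Let $I=\sup_{\tau,y}|\mathcal TKg|_2$. Formula \eqref{mild} for $v_3<0$ shows that $|P_\gamma g|\lesssim\sqrt\mu\,(\mathfrak D_\infty+I)$. Hence, for all $v$,
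\[
|g|\le|\mathcal TKg|+Cw^{-1}(\mathfrak D_\infty+I).
\]
This gives first $\sup n\lesssim\mathfrak D_\infty+I$. Then \eqref{K}, with $\eta$ small, gives
\begin{equation}\label{gI}
\|g\|_\infty\lesssim\mathfrak D_\infty+I .
\end{equation}
Let $\nu_0=\inf\nu>0$. By \eqref{K} and Minkowski's inequality, for any $\eta>0$,
\[
|\mathcal TKg(\tau,y)|_2\le C\eta\|g\|_\infty+C_\eta\int_0^\infty e^{-\nu_0s}\Big(\int w^{-2}(v)\,n^2(\tau-s,y-sv)\dd v\Big)^{1/2}\dd s .
\]
The inner integral is $O(\|g\|_\infty^2)$. Substituting $y'=y-sv$ and summing over unit cubes, we see that it is also $O\big((1+s^{-3})\sup_\tau[g]^2\big)$. We use the first bound for $s<s_0$ and the second for $s\ge s_0$:
\[
I\le(C\eta+C_\eta s_0)\|g\|_\infty+C_{\eta,s_0}\sup_\tau[g(\tau)].
\]
Choose $\eta$ small, then $s_0$ small, and insert this into \eqref{gI}.
\end{proof}

Free solutions are locally small at late times, because they have spread out. They are locally small at early times if they start small in $L^\infty$.

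\begin{lemma}\label{lem:spread}
Let $g$ solve \eqref{lin} with $S=0$ and $r=0$. Then
\begin{align}
[g(\tau)]&\lesssim\tau^{-1/6}\|g_0\|_2&&\text{for }1\le\tau\le\delta^{-1},\label{late}\\
[g(\tau)]&\lesssim R^{3/2}\|g_0\|_\infty+(1+\tau)R^{-1}\|g_0\|_2&&\text{for }\tau\ge0,\ 1\le R\le\delta^{-1}.\label{early}
\end{align}
\end{lemma}

\begin{proof}
Fix a unit cube $U$. The difference $d=g(\tau,y+e_1,v)-g(\tau,y,v)$ is again a free solution, so its $L^2$ norm is nonincreasing. Since $|e^{i\xi_1}-1|\le2m(\xi)$, Proposition \ref{prop:L2} gives
\[
\tau\|d(\tau)\|_2^2\le\int_0^\tau\|d\|_2^2\lesssim\mathcal E(g)^2\lesssim\|g_0\|_2^2 .
\]
Let $n=\lceil\tau^{1/3}\rceil$. The cubes $U+je_1$, $0\le j<n$, are disjoint. On one of them, the $L^2$ norm of $g(\tau)$ is at most $n^{-1/2}\|g_0\|_2$. Its norm on $U$ is then at most $n^{-1/2}\|g_0\|_2+n\|d(\tau)\|_2$, which proves \eqref{late}.

Next let $\varphi(y)$ equal $1$ on $U$ and vanish outside a ball of radius $2R$, with $0\le\varphi\le1$ and $|\nabla\varphi|\lesssim R^{-1}$. Then $\varphi g$ solves \eqref{lin} with data $(\varphi g_0,(v\cdot\nabla\varphi)g,0)$. On $[0,\tau]$ these data have
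\[
\mathfrak D_2\lesssim R^{3/2}\|g_0\|_\infty+R^{-1}\big(\|g\|_{L^1_\tau L^2}+\|\nu^{1/2}g\|_{L^2_\tau L^2}\big)
\lesssim R^{3/2}\|g_0\|_\infty+(1+\tau)R^{-1}\mathcal E(g).
\]
Proposition \ref{prop:L2}, applied to $\varphi g$ and to $g$, gives \eqref{early}.
\end{proof}

\subsection{Control of the Boltzmann remainder}

\begin{theorem}\label{thm:B}
There is $\mathfrak C_0=\mathfrak C_0(M,T,\varrho)$ with the following property. If \eqref{fluid} and \eqref{data} hold and $\e\le e^{-\mathfrak C_0/\kappa}$, then \eqref{f} has a unique solution on $[0,T]$ with $f|_{t=0}=f_{in}$ and $\|f\|_\infty<\infty$. It satisfies
\[
\sup_{t\le T}\|f(t)-f_1(t)\|_{L^2(\Omega\times\R^3)}\le\Lambda\e^{1/2}\le\e^{1/4}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: The linearized problem.}
Let $g$ solve \eqref{lin} with $2\Gamma(a,g)$ added to the source. By Proposition \ref{prop:L2}, \eqref{Gamma} and $\|a\|_\infty\lesssim\e$, on each interval $[0,\tau]$ we have
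\[
\mathcal E(g)\lesssim\mathfrak D_2+\e\,\mathcal E(g)+\e\Big(\int_0^\tau\|g\|_2^2\Big)^{1/2}.
\]
We absorb the middle term and use Gronwall's inequality, noting that $\e^2\tau_*=T/\kappa$. In Proposition \ref{prop:Linf} the new term contributes $O(\e\|g\|_\infty)$, which is also absorbed. Thus
\begin{equation}\label{lina}
\|g\|_\infty\lesssim\mathfrak D_\infty+\sup_\tau[g(\tau)],\qquad \|g\|_X\le\Lambda(\mathfrak D_2+\mathfrak D_\infty).
\end{equation}

\textbf{Step 2: The linearized remainder is small in $L^\infty$.}
Let $h_L$ solve \eqref{h} without the term $\Gamma(h,h)$. By \eqref{sizes} and \eqref{lina}, $\|h_L\|_X\le\Lambda$. Put $N=\e^{-1/8}$. Given $\tau\le\tau_*$, let $\tau_0=\max(\tau-N,0)$, and let $g$ be the free solution with $g(\tau_0)=h_L(\tau_0)$.

On $[\tau_0,\tau]$, the difference $h_L-g$ solves \eqref{lin} with data $(0,\,2\Gamma(a,h_L)+S,\,r)$. This interval has length at most $N$. So \eqref{sizes} and Proposition \ref{prop:L2} give
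\[
\|h_L(\tau)-g(\tau)\|_2\le\Lambda N\e^{1/2}=\Lambda\e^{3/8}.
\]
If $\tau\ge N$, then \eqref{late} gives $[g(\tau)]\le\Lambda N^{-1/6}=\Lambda\e^{1/48}$. If $\tau<N$, then $g(0)=h_0$, and \eqref{early} with $R=N^2$ gives $[g(\tau)]\le\Lambda(N^3\e^{1/2}+N^{-1})\le\Lambda\e^{1/8}$. By the first bound in \eqref{lina},
\[
\|h_L\|_\infty\le\Lambda\e^{1/48}.
\]

\textbf{Step 3: Contraction.}
Let $\mathcal B(h,g)$ be the solution of the problem of Step 1 with data $(0,\Gamma(h,g),0)$. Since $\PP\Gamma=0$, Lemma \ref{lem:bil} and \eqref{lina} give
\[
\|\mathcal B(h,g)\|_X\le\Lambda\|h\|_X\|g\|_X,\qquad \|\mathcal B(h_L,g)\|_X\le\Lambda\e^{1/144}\|g\|_X .
\]
The function $h=h_L+z$ solves \eqref{h} if
\[
z=\mathcal B(h_L,h_L)+2\mathcal B(h_L,z)+\mathcal B(z,z).
\]
On the ball $\|z\|_X\le\e^{1/200}$, the right side has norm at most $\Lambda\e^{1/144}$ and Lipschitz constant at most $\Lambda\e^{1/200}$. For large $\mathfrak C_0$ it is a contraction of that ball. We obtain a solution with $\|h\|_X\le\Lambda$ and $\|h\|_\infty\le2\e^{1/200}$. In the original variables this means $\|f-f_a\|_2\le\Lambda\e^{-1}\delta^{3/2}\le\Lambda\e^{1/2}$. Proposition \ref{prop:H} now gives the stated bound.

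\textbf{Step 4: Uniqueness.}
Let $h+d$ be another solution with $\|d\|_\infty<\infty$. Then $d$ satisfies \eqref{mild} with zero data and $H=Kd+\Gamma(2a+2h+d,d)$. Let $\|\cdot\|'$ be the supremum norm on $[0,\tau]$ with weight $w^{1/2}$. The bounds \eqref{Gamma}, \eqref{kernel} and \eqref{transport} hold for this weight too. Since $\nu\lesssim w^{1/2}$, the norm $\|H\|'$ is bounded in terms of $\|d\|_\infty$, and so $\|d\|'=O(\tau)$. We also have
\[
\|d\|'\lesssim\big(\tau+\|a+h\|_\infty+\|d\|'\big)\|d\|' .
\]
Hence $d=0$ on an interval whose length depends only on $\|d\|_\infty$. Repeating the argument gives $d=0$ on $[0,\tau_*]$.
\end{proof}

\section{Fluid estimate}\label{sec:F}

\subsection{Analytic solutions and the inviscid limit}

Let $\HH$ be the space of $V=(u,\theta)\in L^2(\Omega)$ with $\nabla\cdot u=0$ and $u_3|_{\p\Omega}=0$, and let $\Pi$ be the orthogonal projection onto $\HH$. The operator $\mathcal AV=-\Pi(\eta_v\Delta u,\eta_c\Delta\theta)$, with domain $D(\mathcal A)=\HH\cap H^1_0\cap H^2$, is self-adjoint and nonnegative. Put $\mathcal S(s)=e^{-s\mathcal A}\Pi$. The equation
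\begin{equation}\label{duh}
V(t)=\mathcal S(\kappa t)V_{in}-\int_0^t\mathcal S(\kappa(t-s))\,(u\cdot\nabla V)(s)\dd s
\end{equation}
is the integral form of \eqref{NSF} when $\kappa>0$, and of \eqref{Euler} when $\kappa=0$.

Fix $0<\alpha\le\frac12$. For $0<\lambda\le\frac12$ define
\[
\zeta(z)=\min(\re z,1),\qquad \mathcal H_\lambda=\{z:\re z>0,\ |\im z|<\lambda\zeta(z)\},\qquad
|g|_\lambda=\sup_{\mathcal H_\lambda}e^{\alpha\re z}|g(z)| .
\]
The set $\mathcal H_\lambda$ is convex and is mapped into itself by translations to the right. For $f=\sum_{\xi\in\mathbb Z^2}f_\xi(x_3)e^{i\xi\cdot x_h}$, with each $f_\xi$ holomorphic on $\mathcal H_\lambda$, let
\[
\|f\|_{\lambda,j}=\sum_{\xi}e^{\lambda|\xi|}\sum_{n+l\le j}|\xi|^n\,|\zeta^l\p_z^lf_\xi|_\lambda .
\]
If $\|f\|_{\lambda,0}<\infty$, then $f$ is real analytic in $\Omega$ and $|f|\le\|f\|_{\lambda,0}\,e^{-\alpha x_3}$.

\begin{theorem}\label{thm:F}
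Let $0<\lambda_0\le\frac12$ and $M_0>0$. There is $T=T(\lambda_0,M_0)>0$ with the following property. For every $V_{in}\in\HH$ with $\|V_{in}\|_{\lambda_0,0}\le M_0$ and every $\kappa\in[0,1]$, equation \eqref{duh} has a solution $V^\kappa\in C([0,2T];\HH)$ with $\|V^\kappa(t)\|_{\lambda_0/8,2}\le C(\lambda_0,M_0)$. Moreover:
\begin{enumerate}
\item $\sup_{t\le2T}\|V^\kappa-V^0\|_{L^2}\to0$ as $\kappa\to0$, uniformly over such $V_{in}$.
\item If $\nabla V_{in}$ is bounded, so is $\nabla V^0$, and $V^0$ is the unique Lipschitz solution of \eqref{Euler} with finite energy.
\item If $\kappa>0$, $V_{in}\in D(\mathcal A)$ and $\|V_{in}\|_{H^2}\le e^{M/\kappa}$, then $V^\kappa$ is the unique strong solution of \eqref{NSF}. It satisfies \eqref{fluid} with $M$ replaced by a constant depending only on $M,M_0,\lambda_0,\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Stokes semigroup and nonlinear estimates}

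\begin{lemma}\label{lem:stokes}
For $0\le s\le1/\max(\eta_v,\eta_c)$ and $j=0,1$, we have $\|\mathcal S(s)f\|_{\lambda,j}\lesssim\|f\|_{\lambda,j}$ with an absolute constant.
\end{lemma}

\begin{proof}
\textbf{Step 1: Ukai's formula.}
The temperature evolves by the Dirichlet heat flow. So does the mode $\xi=0$ of $u_h$, while that of $u_3$ vanishes. Fix $\xi\ne0$, put $k=|\xi|\ge1$ and $\xi^\perp=(-\xi_2,\xi_1)$, and drop the index $\xi$. For a vector field $u$ set
\[
u^\parallel=i\xi\cdot u_h/k,\qquad u^\perp=\xi^\perp\cdot u_h/k,\qquad\psi=u_3-u^\parallel .
\]
The horizontal part of $\omega=\nabla\times u$ is given by $\omega^\parallel=-i\p_zu^\perp$ and $i\omega^\perp=\p_zu^\parallel+ku_3$. Define
\[
I_-g(z)=k\int_0^ze^{-k(z-z')}g(z')\dd z',\qquad I_+g(z)=k\int_0^\infty e^{-ks'}g(z+s')\dd s' .
\]
If $u$ is divergence free, then $ku^\parallel=-\p_zu_3$, so $k\psi=(\p_z+k)u_3$. If also $u_3(0)=0$, then
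\begin{equation}\label{ukai}
u_3=I_-\psi,\qquad u^\parallel=I_-\psi-\psi,\qquad(\p_z-k)\psi=-i\omega^\perp,\qquad\p_zu^\perp=i\omega^\parallel .
\end{equation}

Now let $u$ be the Stokes flow starting from the projection of a vector field $f$. Initially $u$ and $f$ differ by a gradient. Hence $u^\perp=f^\perp$ and $(\p_z-k)\psi=-\p_zf^\parallel-kf_3$ at time zero. The only square integrable solution of the latter equation is
\[
\psi=I_+(f^\parallel+f_3)-f^\parallel .
\]
At later times the pressure is harmonic, hence a multiple of $e^{-kz}$. Its gradient contributes neither to $u^\perp$ nor to $\psi$. Both therefore evolve by the Dirichlet heat flow, and \eqref{ukai} recovers $u$.

\textbf{Step 2: Three scalar operators.}
It remains to bound $I_\pm$ and the heat flow in the norms $|g|_\lambda$ and $|g|_\lambda+|\zeta g'|_\lambda$. Each of them has the form
\[
\mathcal Kg(z)=\int_{C_z}\mathcal K(z,z')g(z')\dd z',\qquad C_z=(0,z]\cup(z+\R_+)\subset\mathcal H_\lambda .
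\]
For $I_\pm$ the kernel lives on one of the two pieces of $C_z$, and we put $\ell=1/k$. For the heat flow we put $\ell^2=\eta_vs$ or $\eta_cs$ (the case $s=0$ is trivial). We move the contour from $\R_+$ to $C_z$ by Cauchy's theorem, the kernel being
\[
\frac{e^{-|\xi|^2\ell^2}}{\sqrt{4\pi}\,\ell}\Big(e^{-(z-z')^2/4\ell^2}-e^{-(z+z')^2/4\ell^2}\Big).
\]
For $z'\in C_z$, the numbers $z\pm z'$ lie in the double sector $|\im|\le\frac12|\re|$, and $\re(z+z')\ge\rho:=|\re(z-z')|$. In all three cases, therefore, $\ell\le1$ and
\[
|\mathcal K(z,z')|+\ell|\p_z\mathcal K(z,z')|\lesssim\ell^{-1}e^{-\rho/\ell}.
\]
Since $\alpha\le\frac12$, this gives $|\mathcal Kg|_\lambda\lesssim|g|_\lambda$. For the derivative we write
\[
(\mathcal Kg)'(z)=\int_{C_z}\p_z\mathcal K(z,z')\,(g(z')-g(z))\dd z'+g(z)\,(\mathcal K1)'(z).
\]
Here $\mathcal K1$ is $1$, $1-e^{-kz}$ or $e^{-|\xi|^2\ell^2}\operatorname{erf}(z/2\ell)$, so $\zeta|(\mathcal K1)'|\lesssim1$. Furthermore,
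\[
\zeta(z)|g(z')-g(z)|\lesssim\rho\,e^{\alpha\rho-\alpha\re z}\big(|g|_\lambda+|\zeta g'|_\lambda\big).
\]
This follows by integrating $g'$ over $[z,z']$ if $|z-z'|\le\zeta(z)/2$, and from the triangle inequality otherwise. As $\int_0^\infty\ell^{-2}\rho\,e^{-\rho/2\ell}\dd\rho=4$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:N}
For $0<\lambda<\lambda'\le\frac12$, $j=0,1$ and $V=(u,\theta)\in\HH$,
\[
\|f\|_{\lambda,j+1}\lesssim\frac{\|f\|_{\lambda',j}}{\lambda'-\lambda},\qquad
\|u\cdot\nabla f\|_{\lambda,1}\lesssim\|V\|_{\lambda,1}\|f\|_{\lambda,2}+\|V\|_{\lambda,2}\|f\|_{\lambda,1}.
\]
\end{lemma}

\begin{proof}
For $z\in\mathcal H_\lambda$, the disc of radius $\frac12(\lambda'-\lambda)\zeta(z)$ about $z$ lies in $\mathcal H_{\lambda'}$, and $\zeta\simeq\zeta(z)$ on it. Cauchy's inequality and $|\xi|e^{-(\lambda'-\lambda)|\xi|}\le(\lambda'-\lambda)^{-1}$ give the first bound.

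Since $\p_zu_{3,\xi}=-i\xi\cdot u_{h,\xi}$ and $u_{3,\xi}(0)=0$, we have
\[
|\p_zu_{3,\xi}|_\lambda+|u_{3,\xi}/\zeta|_\lambda\lesssim(1+|\xi|)|u_\xi|_\lambda .
\]
Now write
\[
u\cdot\nabla f=u_h\cdot\nabla_hf+(u_3/\zeta)\,\zeta\p_zf,\qquad
\zeta\p_z(u_3\p_zf)=\p_zu_3\,\zeta\p_zf+(u_3/\zeta)\,\zeta^2\p_z^2f .
\]
The second bound follows from Leibniz's rule and $e^{\lambda|\xi+\xi'|}\le e^{\lambda|\xi|}e^{\lambda|\xi'|}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:F}}

\textbf{Step 1: Existence.}
Let $\gamma\ge\max(1,\eta_v,\eta_c)$ and $d(t,\lambda)=\frac12\lambda_0-\lambda-\gamma t$. For $V\in C([0,\lambda_0/2\gamma);\HH)$ put
\[
\tn V=\sup_{t\ge0,\ \lambda>0,\ d(t,\lambda)>0}\big(\|V(t)\|_{\lambda,1}+d(t,\lambda)^{1/2}\|V(t)\|_{\lambda,2}\big).
\]
By Montel's theorem and Fatou's lemma, balls for this norm are closed under convergence in $C_tL^2$. Lemma \ref{lem:stokes} at $\lambda=\lambda_0$ and Lemma \ref{lem:N} give $\tn{\mathcal S(\kappa t)V_{in}}\le C_1M_0$, with $C_1=C_1(\lambda_0)$.

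Let $\tn V,\tn{V'}\le1$ and $Y(s)=\mathcal S(\kappa(t-s))(u\cdot\nabla V')(s)$. The two lemmas give $\|Y(s)\|_{\lambda,1}\lesssim d(s,\lambda)^{-1/2}$. Using this at $\lambda'=\lambda+\frac12d(s,\lambda)$, we also get $\|Y(s)\|_{\lambda,2}\lesssim d(s,\lambda)^{-3/2}$. Integrating in $s$ yields
\[
\Big\|\int_0^tY\Big\|_{\lambda,1}+d(t,\lambda)^{1/2}\Big\|\int_0^tY\Big\|_{\lambda,2}\lesssim\frac1\gamma .
\]
For $\gamma=\gamma(\lambda_0,M_0)$ large, the right side of \eqref{duh} is therefore a contraction of the ball $\tn V\le2C_1M_0$, for every $\kappa\in[0,1]$. The same holds on shorter time intervals. We take $T=\lambda_0/8\gamma$, so that $d(t,\lambda_0/8)\ge\lambda_0/8$ on $[0,2T]$. This gives the stated bound, and in particular
\begin{equation}\label{point}
|V|+|\nabla_hV|+\zeta|\p_3V|+|u_3|/\zeta+|u\cdot\nabla V|\lesssim e^{-\alpha x_3}.
\end{equation}

\textbf{Step 2: The limit $\kappa\to0$.}
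Take any sequence $\kappa_n\to0$ and any sequence of data as in the theorem. Let $V_n$ and $V_n^0$ be the corresponding solutions with $\kappa=\kappa_n$ and $\kappa=0$. By \eqref{point}, their values lie in a fixed compact subset of $\HH$. For $\phi$ in the dense subspace $\HH\cap C_c^\infty(\Omega)$, both satisfy
\[
\frac{\mathrm d}{\mathrm dt}\int V\cdot\phi\dd x=\int V\cdot(u\cdot\nabla\phi)\dd x+O_\phi(\kappa_n).
\]
By the Arzel\`a--Ascoli theorem, both converge in $C([0,2T];\HH)$ along a subsequence. The two limits lie in the ball of Step 1 and solve \eqref{duh} with $\kappa=0$ and the same datum. Hence they coincide. This proves (1).

\textbf{Step 3: The Euler flow is Lipschitz.}
Let $\kappa=0$. Then $(\nabla p,0)=(\Pi-1)(u\cdot\nabla V)$, so $\nabla_h\p_3p$ is bounded by Lemmas \ref{lem:stokes} and \ref{lem:N}. The vector $Y=\p_3(u_h,\theta)$ satisfies
\[
(\p_t+u\cdot\nabla)Y=(\nabla_h\cdot u_h)Y-\p_3u_h\cdot\nabla_h(u_h,\theta)-(\nabla_h\p_3p,0).
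\]
By \eqref{point}, the right side is $O(1+|Y|)$ and particle paths stay inside $\Omega$. So $Y$ remains bounded, as does $\p_3u_3=-\nabla_h\cdot u_h$. Uniqueness follows from the usual $L^2$ estimate for the difference of two solutions. This proves (2).

\textbf{Step 4: Sobolev bounds.}
Assume the hypotheses of (3). Since $u\cdot\nabla V\in L^\infty_tL^2$, \eqref{duh} shows that $V$ is a strong solution, that is, $V\in L^\infty_tH^1_0\cap L^2_tH^2$. We recall the standard theory \cite{So,Te}. Strong solutions are unique, and are smooth for $t>0$ with values in every $H^j$. They belong to $C^1([0,2T];\HH)$ if $V_{in}\in D(\mathcal A)$. With $V_k=\p_t^kV$ and $N_k=\p_t^k(u\cdot\nabla V)$ we have
\begin{equation}\label{Vk}
V_{k+1}+\kappa\mathcal AV_k=-\Pi N_k,
\end{equation}
and elliptic regularity for the Stokes and Dirichlet problems gives
\begin{equation}\label{ell}
\|V_k\|_{H^{j+2}}+\|\nabla\p_t^kp\|_{H^j}\lesssim\kappa^{-1}\big(\|V_{k+1}\|_{H^j}+\|N_k\|_{H^j}\big)+\|V_k\|_{L^2}.
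\end{equation}
We only have to track the dependence on $\kappa$, and we do so with time weights as in \cite{HR}. In this step $\Lambda$ denotes $e^{C/\kappa}$, $\|\cdot\|$ is the $L^2$ norm, and $\int$ is the integral over $0<t<2T$.

By \eqref{point}, $V$ is bounded in $L^2\cap L^\infty$. Testing \eqref{Vk} for $k=1$ with $V_1$, and using $N_1=\nabla\cdot\p_t(u\otimes V)$, we get
\[
\frac{\mathrm d}{\mathrm dt}\|V_1\|^2+c\kappa\|\nabla V_1\|^2\lesssim\kappa^{-1}\|V_1\|^2 .
\]
As $\|V_1(0)\|\le\Lambda$, it follows that $\sup\|V_1\|^2+\int\|\nabla V_1\|^2\le\Lambda$. Since $\kappa\|\nabla V\|^2\lesssim\|V_1\|\|V\|$ and $\|N_0\|\lesssim\|\nabla V\|$, \eqref{ell} gives $\|V\|_{H^2}+\|\nabla p\|\le\Lambda$. By Sobolev's inequalities we now have
\begin{equation}\label{Nk}
\|N_k\|_{H^j}\le\Lambda\|V_k\|_{H^{j+1}}\quad(k\le1,\ j\le2-k),\qquad
\|N_2\|\le\Lambda\|V_2\|_{H^1}+C\|V_1\|_{H^1}\|V_1\|_{H^2}.
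\end{equation}

For $k=1,2$, testing \eqref{Vk} with $t^{2k-1}V_{k+1}$ gives
\begin{equation}\label{weighted}
\sup t^{2k-1}\|\nabla V_k\|^2+\int t^{2k-1}\|V_{k+1}\|^2\le\Lambda\int t^{2k-2}\big(\|\nabla V_k\|^2+\|N_k\|^2\big).
\end{equation}
Here and in the next display, the initial term vanishes along a sequence $t\to0$ whenever the right side is finite. For $k=1$ the right side of \eqref{weighted} is at most $\Lambda$, and then \eqref{ell} gives $\int t\|V_1\|_{H^2}^2\le\Lambda$. Next we test \eqref{Vk} for $k=2$ with $t^2V_2$. By \eqref{Nk} and Young's inequality,
\[
\sup t^2\|V_2\|^2+\int t^2\|\nabla V_2\|^2\le\Lambda\int\big(t\|V_2\|^2+t^2\|V_1\|_{H^1}^2\|V_1\|_{H^2}^2\big)\le\Lambda .
\]
So the right side of \eqref{weighted} is at most $\Lambda$ for $k=2$ as well. We have shown that
\[
t^{1/2}\|V_1\|_{H^1}+t\|V_2\|+t^{3/2}\|V_2\|_{H^1}\le\Lambda .
\]
Apply \eqref{ell} and \eqref{Nk} successively with $(k,j)=(0,1),(1,0),(0,2),(1,1)$. This gives \eqref{fluid}, except for the $L^2$ norms of $p$ and $\p_tp$. The horizontal mean of the equation for $u_3$ shows that $p+u_3^2$ has zero mean on each plane $x_3=\mathrm{const}$. By Poincar\'e's inequality on $\T^2$,
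\begin{equation}\label{p}
\|\p_t^kp\|\lesssim\|\nabla\p_t^kp\|+\|\p_t^k(u_3^2)\|,
\end{equation}
which supplies the missing bounds. \qed

\section{Main theorem}\label{sec:main}

In this section all data may depend on $\e$ and $\kappa$.

\begin{theorem}[Main Theorem]\label{main}
Let $0<\lambda_0,\alpha\le\frac12$, $0<\varrho<\frac14$ and $M_0,M>0$. There are $T=T(\lambda_0,M_0)>0$ and $\mathfrak C_0>0$ such that the following holds for $0<\kappa\le1$ and $0<\e\le e^{-\mathfrak C_0/\kappa}$. Suppose that $V_{in}=(u_{in},\theta_{in})$ satisfies $\nabla\cdot u_{in}=0$, $V_{in}|_{\p\Omega}=0$ and
\begin{equation}\label{hyp}
\|V_{in}\|_{\lambda_0,0}\le M_0,\qquad\|V_{in}\|_{H^2}+\|\nabla V_{in}\|_{L^\infty}\le e^{M/\kappa}.
\end{equation}
Let $F_{in}=\mu+\e\sqrt\mu f_{in}$, where $f_{in}$ satisfies \eqref{data} with $V(0)=V_{in}$.

Then \eqref{NSF} has a unique strong solution $V$, and \eqref{Euler} has a unique Lipschitz finite energy solution $(u_E,\theta_E)$, on $[0,T]$ with datum $V_{in}$. Both are real analytic in $x\in\Omega$. Problem \eqref{B}--\eqref{diffuse} has a unique solution on $[0,T]$ with $F|_{t=0}=F_{in}$ and $\|(F-\mu)/\sqrt\mu\|_\infty<\infty$, and
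\begin{equation}\label{rate}
\sup_{t\le T}\Big\|\frac{F-\mu}{\e\sqrt\mu}-f_1[V]\Big\|_{L^2(\Omega\times\R^3)}\le\e^{1/4}.
\end{equation}
Finally, as $\kappa\to0$,
\begin{equation}\label{limit}
\sup_{t\le T}\Big\|\frac{F-\mu}{\e\sqrt\mu}-\Big(-\theta_E+u_E\cdot v+\theta_E\frac{|v|^2-3}2\Big)\sqrt\mu\Big\|_{L^2(\Omega\times\R^3)}\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{thm:F} provides $T$, $V=V^\kappa$, $(u_E,\theta_E)=V^0$ and the bounds \eqref{fluid}. Theorem \ref{thm:B} then provides $F$ and \eqref{rate}. Since $\|f_1[V^\kappa]-f_1[V^0]\|_2\lesssim\|V^\kappa-V^0\|_{L^2}$, part (1) of Theorem \ref{thm:F} gives \eqref{limit}.
\end{proof}

It remains to check that this contains the Main Theorem of \cite{CJK}, whose hypotheses are expressed through the vorticity $\omega_{in}=\nabla\times u_{in}$. Fix $\mathfrak r>1$. Let $\phi_\kappa(z)=\kappa^{-1/2}(1+|\re z/\sqrt\kappa|^{\mathfrak r})^{-1}$ and $D=(\nabla_h,\frac{x_3}{1+x_3}\p_3)$, and put
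\[
\|g\|_{BL}=\sum_\xi e^{\lambda_0|\xi|}\Big|\frac{g_\xi}{1+\phi_\kappa}\Big|_{\lambda_0}.
\]
The initial time derivatives are defined by the equations:
\[
\dot\omega=\kappa\eta_v\Delta\omega_{in}-u_{in}\cdot\nabla\omega_{in}+\omega_{in}\cdot\nabla u_{in},\qquad
\dot\theta=\kappa\eta_c\Delta\theta_{in}-u_{in}\cdot\nabla\theta_{in}.
\]
The hypotheses of \cite{CJK} include the following bounds, uniformly in $\kappa$:
\begin{gather}
\sum_{|\beta|\le2}\|D^\beta\omega_{in}\|_{BL}+\|\dot\omega\|_{BL}+\|(\theta_{in},\nabla\theta_{in},\dot\theta)\|_{\lambda_0,0}\lesssim1,\label{CJK1}\\
\|f_{R,in}\|_2+\e^{1/2}\kappa\|f_{R,in}\|_\infty\lesssim1.\label{CJK2}
\end{gather}
Decreasing $\lambda_0$ and $\alpha$ only weakens \eqref{CJK1}, so we may take both to be at most $\frac12$.

The second corrector of \cite{CJK}, which we call $f_2^*$, satisfies $\IP f_2^*=\IP f_2$. Its fluid part $\PP f_2^*=(\rho_2+u_2\cdot v+\theta_2\frac{|v|^2-3}2)\sqrt\mu$ is subject to
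\begin{equation}\label{CJK3}
\nabla\cdot u_2=\p_t\theta,\qquad\nabla\big(\rho_2+\theta_2-\tfrac13|u|^2-p\big)=0 .
\end{equation}

We make explicit two conventions that are implicit in \cite{CJK}. First, $u_{in}$ is a no-slip field that tends to zero as $x_3\to\infty$. Second, \eqref{CJK3} leaves some freedom, and \eqref{rate} at $t=0$ requires a square integrable choice of moderate size. We allow any choice for which $(\rho_2,u_2,\theta_2)|_{t=0}$ is $O(e^{C/\kappa}\e^{-1/2})$ in $L^2\cap L^\infty$. The proof below shows that such choices exist.

\begin{corollary}[The Main Theorem of \cite{CJK}]\label{cor}
Let $u_{in}$ be divergence free, let $V_{in}|_{\p\Omega}=0$, and assume \eqref{CJK1} and \eqref{CJK2}. There is $T>0$, depending only on $\lambda_0$ and the bound in \eqref{CJK1} (for fixed $\alpha,\mathfrak r$), with the following property. If $\e=\exp(-\mathfrak C(T+1)/\kappa)$ with $\mathfrak C$ large and $0<\kappa\le1$, then all conclusions of Theorem \ref{main} hold for
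\[
F_{in}=\mu+\sqrt\mu\,\big(\e f_1+\e^2f_2^*\big)\big|_{t=0}+\e^{3/2}\sqrt\mu\,f_{R,in}.
\]
In particular there is a unique solution of the form $F=\mu+\sqrt\mu(\e f_1+\e^2f_2^*+\e^{3/2}f_R)$, the right side of \eqref{rate} equals $\exp(-\mathfrak C(T+1)/4\kappa)$, and \eqref{limit} holds as $\e\to0$.
\end{corollary}

\begin{proof}
We verify \eqref{hyp} and \eqref{data}, omitting the subscript $in$.

Integrate the last two equations of \eqref{ukai} from infinity, and do the same with $\p_zu_h=(\omega_2,-\omega_1)$ when $\xi=0$. This shows that $\psi$, $u^\perp$ and the zero mode of $u_h$ extend holomorphically to $\mathcal H_{\lambda_0}$. They are bounded there by
\[
\int_0^\infty|\omega_\xi(z+s)|\dd s\lesssim e^{-\alpha\re z}\Big|\frac{\omega_\xi}{1+\phi_\kappa}\Big|_{\lambda_0},
\]
because $\int_0^\infty\phi_\kappa\lesssim1$. Since $I_-$ is bounded for $|\cdot|_{\lambda_0}$, \eqref{ukai} gives $\|u\|_{\lambda_0,0}\lesssim1$. This is the first bound in \eqref{hyp}.

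The identities
\[
\p_3u_h=\nabla_hu_3+(\omega_2,-\omega_1),\qquad\p_3u_3=-\nabla_h\cdot u_h
\]
give $|\nabla u|\lesssim\kappa^{-1/2}e^{-\alpha x_3}$ and $|u_3|\lesssim\zeta$. The definitions of $\dot\omega$ and $\dot\theta$ then give $|\p_3^2\omega|+|\p_3^2\theta|\lesssim\kappa^{-2}e^{-\alpha x_3}$. By interpolation on unit intervals, $\p_3\omega$ obeys the same bound. The norms in \eqref{CJK1} are analytic in $x_h$, so all these bounds persist after any fixed number of horizontal derivatives. Differentiating the two identities, we obtain
\begin{equation}\label{last}
|\nabla_h^j\nabla V|+|\nabla_h^j\nabla^2V|\lesssim_j\kappa^{-2}e^{-\alpha x_3}\qquad(j\ge0).
\end{equation}
This proves the second bound in \eqref{hyp}.

By \eqref{f2} and \eqref{last}, $\IP f_2^*|_{t=0}$ is $O(\kappa^{-2})$ in both $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Since $f_{in}-f_1=\e f_2^*+\e^{1/2}f_{R,in}$ at $t=0$, the bound \eqref{data} follows from \eqref{CJK2} and our convention on $\PP f_2^*$. Theorem \ref{main} now applies, and $f_R$ is defined by the formula for $F$.

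Finally, $(\rho_2,u_2,\theta_2)=(p+\frac13|u|^2,\ \kappa\eta_c\nabla\theta-u\theta,\ 0)$ is an allowed solution of \eqref{CJK3}. Indeed, at $t=0$, $\nabla p$ is the gradient part of $\kappa\eta_v\Delta u-u\cdot\nabla u$, and this projection commutes with $\nabla_h$. So $\|\nabla_h^j\nabla p\|_{L^2}\lesssim\kappa^{-2}$ by \eqref{last}. Together with \eqref{p}, this shows that $p|_{t=0}$ is $O(\kappa^{-2})$ in $L^2\cap L^\infty$.
\end{proof}

\begin{remark}
The other hypotheses of \cite{CJK} were not used. They are the bounds on the second time derivatives of the fluid data, the compatibility conditions beyond $V_{in}|_{\p\Omega}=0$, and the bounds on $\p_tf_R|_{t=0}$ and on the boundary traces of the initial remainder.
\end{remark}

\end{document}
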